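\documentclass{article}

\usepackage{amsmath}
\usepackage{cite}

\title{Concentric drops and domains in thin films\\ with surfactant phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A drop on a precursor film, covered by an insoluble surfactant with two
coexisting phases, is considered. Keeping the full curvature of the free
surface and a Cahn-Hilliard type free energy, we prove that there are
stationary states in which a surfactant domain is centred on the drop.
Their linear stability is determined exactly, with both the film height and
the surfactant density free to vary. A representation of the second
variation as a sum of squares shows that every such state is stable against
all non-axisymmetric perturbations other than a rigid translation. This
holds for any ratio of domain size to drop size and any width of the domain
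wall, and whichever phase is enclosed. Only axisymmetric ripening remains.
The binding of drop and domain has no counterpart in one dimension.
\end{abstract}

\section{Introduction}
Ultrathin liquid films on partially wettable substrates break up into drops
which remain connected by a precursor layer \cite{ODB}. An insoluble
surfactant takes part in this process through the surface tension. If the
surfactant has a first-order transition, like the one between the
liquid-expanded (LE) and the liquid-condensed (LC) phase of a lipid
monolayer, a pattern of domains develops on top of the pattern of drops.

A model for this situation was introduced by K\"opf, Gurevich and Friedrich
\cite{KGF}. They determined the linear stability of homogeneous films. In
simulations they found LC domains sitting on the largest drops, which they
attributed to a lower surface tension. The model was subsequently applied to
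Langmuir-Blodgett transfer \cite{KGFC}, and Thiele, Archer and Plapp brought
it into a thermodynamically consistent form \cite{TAP,TAPi}.

Much less is known analytically about the inhomogeneous states. Rigorous
stability results for surfactant-laden films concern the flat state
\cite{Bruell,BG}, and the equilibrium theory of ref.~\cite{TSTJ} treats
drops without domain walls. For clean drops, stability has been analysed by
decomposition into azimuthal modes \cite{Wente,Yang}. In membrane physics,
axisymmetric shapes with domains have been computed \cite{JL}. It is also
known that line tension couples domains to the Gaussian curvature of a
prescribed surface \cite{Fonda} and draws small domains towards its maxima
\cite{AC}. This does not decide the present problem. The domain is as large
as the drop, whose Gaussian curvature takes both signs, and the surface
yields to the stress of the domain wall.

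The aim of this letter is to extend the stability analysis of
ref.~\cite{KGF} from flat films to fully developed drops carrying a domain.
We are going to prove that concentric states exist and to determine the sign
of the second variation for every azimuthal wavenumber. No expansion in
slope, wall width or coupling strength is made in these two steps. To our
knowledge, neither result has been obtained before.

\section{Film and surfactant thermodynamics}
Let $h$ be the film height and $\Gamma$ the amount of surfactant per unit
area of the free surface. The free energy is \cite{TAP,TAPi}
\begin{equation}
\mathcal{F}=\int\mathrm{d}^2x\left\{W(h)+\xi\left[g(\Gamma)
+\frac{\kappa}{2}(\nabla_s\Gamma)^2\right]\right\},\qquad
\xi=\sqrt{1+(\nabla h)^2}\,, \label{e.F}
\end{equation}
where $\nabla_s$ is the surface gradient, $\kappa>0$, and $W$ and $g$ are
smooth. Variables used as subscripts denote derivatives, and $\Pi=W_h$ is
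the disjoining pressure with the sign convention of ref.~\cite{KGF}. The
volume $V=\int h\,\mathrm{d}^2x$ and the amount of surfactant
$N=\int\xi\Gamma\,\mathrm{d}^2x$ are conserved by the evolution equations,
which for unit viscosity read
\begin{equation}
\partial_t\mathbf{n}=\nabla\cdot\left[\mathbf{Q}\nabla\mathbf{p}\right],\qquad
\mathbf{Q}=\begin{pmatrix}h^3/3&h^2\Gamma/2\\ h^2\Gamma/2&h\Gamma^2+A\end{pmatrix}.
\label{e.dyn}
\end{equation}
Here $\mathbf{n}=(h,\xi\Gamma)$,
$\mathbf{p}=\delta\mathcal{F}/\delta\mathbf{n}$, and $A>0$ is the diffusive
mobility. We will only use that $\mathbf{Q}$ is symmetric and positive
definite.

Linearised about a flat film, eq.~\eqref{e.dyn} reproduces the stability
operator of ref.~\cite{KGF}. The two models differ in the stress inside a
domain wall \cite{TAP}, and for our purpose the consistent form is needed.
With the scalar tension $g-\mu\Gamma+\kappa\Gamma_x^2/2$ of ref.~\cite{KGF},
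a one-dimensional state at rest requires both this tension and the chemical
potential $\mu$ to be uniform. Uniform $\mu$ makes
$g-\mu\Gamma-\kappa\Gamma_x^2/2$ constant as well, which excludes any wall.

States at rest of eq.~\eqref{e.dyn} have uniform $\mathbf{p}=(P,\mu)$ and
are critical points of $\Omega=\mathcal{F}-PV-\mu N$. We define
\begin{equation}
f(h)=P-\Pi(h)\,,\qquad \omega(\Gamma)=g(\Gamma)-\mu\Gamma\,,
\end{equation}
and make two assumptions.
\begin{itemize}
\item[(i)] $\Pi$ rises from negative values to a single positive maximum and
then decays to zero, with $\Pi_h\neq0$ away from the maximum. The wetting
energy $S=W(\infty)-\min W$ is finite, and $0<P<\max\Pi$.
\item[(ii)] $\omega$ has three consecutive nondegenerate critical points: a
minimum $\Gamma_\infty$, a maximum $\Gamma_\mathrm{b}$ and a deeper minimum
$\Gamma_*$. Its values there, $\sigma$, $\sigma_\mathrm{b}$ and $\sigma_*$,
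obey $0<\sigma_*<\sigma<\sigma_\mathrm{b}$.
\end{itemize}
Assumption (i) covers $\Pi=A_n/h^n-A_m/h^m$ with $m>n>1$, including the
choice of ref.~\cite{KGF}. It implies that $f$ has two zeros
$h_\infty<h_\mathrm{c}$ and is negative exactly between them, and that
$\Pi_h<0$ for $h\geq h_\mathrm{c}$. Assumption (ii) describes a tilted
double well. An LC domain in LE surroundings corresponds to
$\Gamma_*>\Gamma_\infty$, the reverse arrangement to
$\Gamma_*<\Gamma_\infty$.

In one dimension there is no binding at all. In terms of the arclength $s$,
the surfactant part of eq.~\eqref{e.F} is
$\int\mathrm{d}s\,[g+\kappa\Gamma_s^2/2]$. On a periodic film, the shift
$\Gamma(s)\to\Gamma(s+s_0)$ at fixed $h$ therefore leaves $\mathcal{F}$, $V$
and $N$ unchanged. It maps each equilibrium onto a family in which the
domains take arbitrary positions relative to the drops. A correlation seen
in one-dimensional simulations is thus not an equilibrium property of
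$\mathcal{F}$.

\section{Concentric states}
We now consider axisymmetric films on the whole plane. A prime denotes the
derivative with respect to the arclength $s$ of the meridian, measured from
the apex. With the distance $r$ from the axis and the slope angle $\psi$, we
have $r'=\cos\psi$ and $h'=-\sin\psi$. The principal curvatures are
$k_1=\psi'$ and $k_2=\sin\psi/r$. The tensions along and across the meridian
are
\begin{equation}
a=\omega-\frac{\chi}{2}\,,\qquad b=\omega+\frac{\chi}{2}\,,\qquad
\textrm{where}\quad\chi=\kappa\Gamma'^2\,.
\end{equation}
Variation of $\Omega$ with respect to shape and density gives
\begin{equation}
ak_1+bk_2=f(h)\,,\qquad (r\kappa\Gamma')'=r\omega_\Gamma\,. \label{e.EL}
\end{equation}
By a \emph{concentric state} we mean a smooth solution with $0<\psi<\pi/2$
and $\Gamma'\neq0$ for $s>0$, with $\Gamma$ between $\Gamma_\infty$ and
$\Gamma_*$, which tends to the homogeneous film $(h_\infty,\Gamma_\infty)$
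with vanishing gradients. The approach is exponential, since
$\Pi_h(h_\infty)$ and $\omega_{\Gamma\Gamma}(\Gamma_\infty)$ are positive.

With $q=a\sin\psi$, $y=\kappa\Gamma'$ and $r$ as independent variable,
eqs.~\eqref{e.EL} become
\begin{align}
h_r&=-\frac{\xi q}{a}\,, & (rq)_r&=rf(h)\,, \label{e.film}\\
\Gamma_r&=\frac{\xi y}{\kappa}\,, & (ry)_r&=r\xi\omega_\Gamma\,, \label{e.surf}
\end{align}
where $\xi=(1-q^2/a^2)^{-1/2}$ and $a=\omega-y^2/2\kappa$. Whatever the
function $\xi$, eqs.~\eqref{e.surf} imply
\begin{equation}
a_r=\frac{y^2}{\kappa r}\geq0\,. \label{e.ar}
\end{equation}
Hence it is always the enclosed phase that has the lower tension, whether it
is LC or LE.

We are going to show that \emph{a concentric state exists for all $P$ and
$\mu$ admitted by (i) and (ii), provided that}
\begin{equation}
2\sigma S<\sigma_*^2\,. \label{e.cond}
\end{equation}
Near coexistence, $\sigma_*\approx\sigma$, this allows contact angles
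$\theta$, given by $\sigma(1-\cos\theta)=S$, of up to $60^\circ$. The proof
is a two-parameter version of the shooting argument of Berestycki, Lions and
Peletier \cite{BLP}. Topological shooting with two parameters goes back to
ref.~\cite{MS}.

Reflecting $\Gamma$ if necessary, we take $\Gamma_\infty<\Gamma_*$. We fix
$c$ with $2\sigma S/\sigma_*^2<c<1$ and provisionally replace $q^2/a^2$ in
$\xi$ by $\min\{q^2/a^2,c\}$, so that $1\leq\xi\leq\bar\xi=(1-c)^{-1/2}$.
The integration starts at $r=0$ with $q=y=0$, $h=h_0>h_\mathrm{c}$ and
$\Gamma=\Gamma_0\in(\Gamma_\mathrm{b},\Gamma_*)$. In integral form the
equations are a contraction near the axis, and initially $q>0$ and $y<0$.

We stop eqs.~\eqref{e.film} when $q$ returns to zero (undershoot) or $h$
reaches $h_\infty$ (overshoot), and continue the other pair with $\xi=1$.
Likewise, we stop eqs.~\eqref{e.surf} when $y$ returns to zero (undershoot)
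or $\Gamma$ reaches $\Gamma_\infty$ (overshoot), and keep $a$ constant from
then on. Thus $\sigma_*\leq a\leq\sigma_\mathrm{b}$ throughout, and each
pair feels the other only through coefficients lying between positive
constants. By uniqueness, neither pair reaches one of its rest points at
finite $r$. All four events are therefore transversal crossings, and the
stopping radii depend continuously on $(h_0,\Gamma_0)$. In particular, each
event occurs on an open set of initial values.

If the film equations are never stopped, $h$ decreases to a limit. This
limit is a zero of $f$, since otherwise $|q|$ would grow linearly. It cannot
be $h_\mathrm{c}$, because then $rq$ would increase for all $r$ and $h$
would diverge at least logarithmically. Hence $h\to h_\infty$, and $q\to0$
because $rq$ eventually decreases. In the same way, surfactant equations
that are never stopped give $\Gamma\to\Gamma_\infty$, $y\to0$ and
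$a\to\sigma$.

Next we bound the slope. From $f\leq P$ we get $q\leq Pr/2$ and so
$q_r=f-q/r\geq-\Pi$. Since $W(h)$ decreases with $r$, it follows that
\begin{equation*}
\frac{1}{2}(q^2)_r\geq\frac{a}{\xi}\,\frac{\mathrm{d}W}{\mathrm{d}r}
\geq(\sup a)\,\frac{\mathrm{d}W}{\mathrm{d}r}\,.
\end{equation*}
Unless the film overshoots, we can integrate outwards to the finite or
infinite radius at which $q$ vanishes, and obtain
\begin{equation}
q^2\leq2S\sup a\,. \label{e.slope}
\end{equation}

We can now classify four extreme choices of initial values, each uniformly
in the remaining parameter.
\begin{enumerate}
\item For large $h_0$ the film overshoots. Since $|h_r|\leq\bar\xi
Pr/2\sigma_*$, the inequalities $f\geq P/2$ and $q\geq Pr/4$ persist up to a
radius which diverges with $h_0$. This violates eq.~\eqref{e.slope}.
\item For $h_0$ close to $h_\mathrm{c}$ the film undershoots. We have
$(q^2/2)_r\leq qf=-(a/\xi)fh_r$, so that arrival at $h_\infty$, at finite or
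infinite $r$, would require
\begin{equation*}
0\leq\sigma_\mathrm{b}\int_{h_\mathrm{c}}^{h_0}f\,\mathrm{d}h
-\frac{\sigma_*}{\bar\xi}\int_{h_\infty}^{h_\mathrm{c}}|f|\,\mathrm{d}h\,.
\end{equation*}
\item For $\omega(\Gamma_0)=\sigma$ the surfactant undershoots. By
eq.~\eqref{e.ar}, $a$ rises above $\sigma$, whereas arrival at
$\Gamma_\infty$ would require $a\leq\sigma$.
\item For $\Gamma_0$ close to $\Gamma_*$ the surfactant overshoots. Fix
$\Gamma_1\in(\Gamma_\mathrm{b},\Gamma_*)$ with $\omega(\Gamma_1)<\sigma$. By
Gronwall's inequality, the radius $r_1$ at which $\Gamma=\Gamma_1$ diverges
as $\Gamma_0\to\Gamma_*$. There $a\leq\omega(\Gamma_1)$, and further out
$\mathrm{d}a\leq|y\,\mathrm{d}\Gamma|/r_1$ with
$y^2\leq2\kappa\sigma_\mathrm{b}$. Hence $\sup a<\sigma$ for large $r_1$,
which rules out convergence to $\Gamma_\infty$. It also rules out an
undershoot, which can only happen where $\omega_\Gamma>0$ and thus at
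$a=\omega>\sigma$.
\end{enumerate}
These choices bound a rectangle in the $h_0$-$\Gamma_0$ plane. For each pair
of equations, consider the distance to the complement of its overshoot set
minus the distance to the complement of its undershoot set. The two
functions so defined are continuous, and each has opposite signs on one pair
of opposite sides. By the Poincar\'e-Miranda theorem \cite{Miranda}, two
such functions have a common zero. At this point neither pair is ever
stopped, so $\sup a=\sigma$. Equation~\eqref{e.slope} then gives
$q^2/a^2<c$. The modification of $\xi$ is inactive, and we have found a
concentric state.

\section{Linear stability analysis}
The following applies to every concentric state, whether or not
condition~\eqref{e.cond} holds. We displace the surface along its upward
normal by $\varepsilon\eta(s)\cos m\vartheta$ and change the density at the
displaced point by $\varepsilon\zeta(s)\cos m\vartheta$, where $\vartheta$
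is the azimuth.

A normal displacement $d$ multiplies lengths in the principal directions by
$1+k_id$ and adds $\nabla_sd\otimes\nabla_sd$ to the metric. The latter term
costs $(ad'^2+bd_\vartheta^2/r^2)/2$ per unit area. The contribution of
$W-Ph$ changes, per unit area, by
\begin{equation*}
-\int_0^d f(h+z\cos\psi)(1+k_1z)(1+k_2z)\,\mathrm{d}z\,.
\end{equation*}
Collecting the terms of second order and using eqs.~\eqref{e.EL}, we find
$\mathrm{d}^2\Omega/\mathrm{d}\varepsilon^2=\pi J_m$, or $2\pi J_0$ for
$m=0$, with
\begin{align}
J_m=\int_0^\infty r\,\mathrm{d}s\,\Big\{&a\eta'^2+\kappa\zeta'^2
+\frac{m^2}{r^2}\left(b\eta^2+\kappa\zeta^2\right)+C\eta^2
+\omega_{\Gamma\Gamma}\zeta^2\notag\\
&+2\kappa\Gamma'(k_2-k_1)\eta\zeta'+2\omega_\Gamma(k_1+k_2)\eta\zeta\Big\}\,,
\label{e.Jm}\\
C={}&\Pi_h\cos\psi-ak_1^2-bk_2^2+\chi k_1(k_1-k_2)\,.
\end{align}
Admissible perturbations are square integrable over the surface together
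with their gradients. Since $b\geq a\geq\sigma_*>0$, the form $J_m$
increases with $m$. The decisive case is $m=1$, which contains the sliding
of the domain off the drop.

The result will depend on the sign of the quantity
\begin{equation}
M=2rq-r^2f=r^2\left[a(k_2-k_1)-\chi k_2\right]. \label{e.M}
\end{equation}
It vanishes at the apex, and eqs.~\eqref{e.film} give
\begin{equation}
M'=-r^2\Pi_h\sin\psi\,. \label{e.Mprime}
\end{equation}
The apex lies above $h_\mathrm{c}$, since $q>0$ requires $f>0$ there. As
long as $h\geq h_\mathrm{c}$, we have $\Pi_h<0$ and $M$ increases. Further
out $f<0$, so that both terms of $2rq-r^2f$ are positive. Consequently
\begin{equation}
M>0\quad\textrm{for all }s>0\,. \label{e.Mpos}
\end{equation}

We write $Y=(\eta,\zeta)$ and $J_1=\int Y\cdot\mathcal{L}Y\,\mathrm{d}s$.
The operator $\mathcal{L}$ is $r$ times the linearisation of the equilibrium
conditions. A horizontal translation and a rotation about a horizontal axis
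produce the perturbations
\begin{equation}
Y_1=\begin{pmatrix}\sin\psi\\-\Gamma'\cos\psi\end{pmatrix},\qquad
Y_2=\begin{pmatrix}r\cos\psi-h\sin\psi\\ \Gamma'(r\sin\psi+h\cos\psi)\end{pmatrix}.
\end{equation}
A rigid motion affects the equilibrium conditions only through the argument
of $\Pi$, and the rotation lifts the surface by $r\cos\vartheta$. Therefore
\begin{equation}
\mathcal{L}Y_1=0\,,\qquad\mathcal{L}Y_2=(r^2\Pi_h,\,0)\,. \label{e.rigid}
\end{equation}
Let $Z=r\,(a\eta',\ \kappa\zeta'+\kappa\Gamma'(k_2-k_1)\eta)$ be the
momentum conjugate to $Y$ in eq.~\eqref{e.Jm}. The Wronskian
$Y_1\cdot Z_2-Y_2\cdot Z_1$ vanishes at the apex and has the derivative
$-Y_1\cdot\mathcal{L}Y_2$. By eqs.~\eqref{e.Mprime} and \eqref{e.rigid}, it
is equal to $M$.

The determinant of $Y_1$ and $Y_2$ is $r\Gamma'\neq0$. Every perturbation
can thus be written as a local translation and a local tilt,
\begin{equation}
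Y=\alpha(s)Y_1+\beta(s)Y_2\,.
\end{equation}
This is Jacobi's substitution \cite{GF}, except that $Y_2$ does not solve
the homogeneous equation. We abbreviate
\begin{equation}
w=\alpha'-h\beta'\,,\quad u=w\sin\psi+r\beta'\cos\psi\,,\quad
v=w\cos\psi-r\beta'\sin\psi\,,
\end{equation}
so that $\alpha'Y_1+\beta'Y_2=(u,-\Gamma'v)$. Let $Y$ at first have compact
support in $0<s<\infty$. Dropping the total derivative of
$Y\cdot(\alpha Z_1+\beta Z_2)$, we obtain
\begin{equation}
J_1=\int_0^\infty\mathrm{d}s\left\{rau^2+r\chi v^2
+M(\alpha'\beta-\alpha\beta')+\beta\,Y\cdot\mathcal{L}Y_2\right\}.
\end{equation}
The last term equals $-M'\beta(\alpha-h\beta+r\beta\cot\psi)$. We integrate
it by parts and use
\begin{equation*}
\sin\psi+(r\cot\psi)'=\frac{r(k_2-k_1)}{\sin^2\psi}\,.
\end{equation*}
This yields
\begin{equation}
J_1=\int_0^\infty\mathrm{d}s\left\{rau^2+r\chi v^2
+\frac{2M\beta u}{\sin\psi}+\frac{Mr(k_2-k_1)}{\sin^2\psi}\beta^2\right\}.
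\end{equation}
After completing the square in $u$, the coefficient of $\beta^2$ is
$M[r^2a(k_2-k_1)-M]/(ra\sin^2\psi)$. By eq.~\eqref{e.M} the bracket equals
$r\chi\sin\psi$, and we arrive at the identity
\begin{equation}
J_1=\int_0^\infty\mathrm{d}s\left\{ra\left(u+\frac{M\beta}{rq}\right)^2
+r\chi v^2+\frac{\chi M}{q}\beta^2\right\}. \label{e.squares}
\end{equation}
All three weights are positive, the last one because of eq.~\eqref{e.Mpos}.

Compactly supported profiles are dense among the admissible ones, whose
squared norm for $m\geq1$ is $\int(Y'^2+Y^2+Y^2/r^2)\,r\,\mathrm{d}s$, and
$J_1$ is continuous in this norm. By Fatou's lemma, the right-hand side of
eq.~\eqref{e.squares} is thus a lower bound for $J_1$ in general. If
$J_1=0$, the third term forces $\beta=0$. The first two then give $u=v=0$,
so that $\alpha$ is constant. We conclude that for every concentric state
\begin{equation}
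\left\{\begin{array}{ll}
J_1\geq0\,, & \textrm{with equality only for } Y\propto Y_1\,,\\[6pt]
\displaystyle J_m\geq(m^2-1)\int_0^\infty\frac{b\eta^2+\kappa\zeta^2}{r}\,
\mathrm{d}s\,, & \textrm{for } m\geq2\,.
\end{array}\right. \label{e.main}
\end{equation}

To relate this to the dynamics, consider an admissible normal mode
$\delta\mathbf{n}\sim\exp(\lambda t+\mathrm{i}m\vartheta)$ of
eq.~\eqref{e.dyn}. Multiplication by the complex conjugate of
$\delta\mathbf{p}$ and integration give
\begin{equation}
\lambda\int\overline{\delta\mathbf{p}}\cdot\delta\mathbf{n}\,\mathrm{d}^2x
=-\int\nabla\overline{\delta\mathbf{p}}\cdot\mathbf{Q}\,
\nabla\delta\mathbf{p}\,\mathrm{d}^2x\,.
\end{equation}
The integral on the left is the second variation of $\Omega$, which at a
critical point does not depend on the choice of variables. For $m\geq1$ it
is positive unless the mode is a translation. Then $\delta\mathbf{p}$ is
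nonzero and not constant, so the right-hand side is negative. \emph{Apart
from the joint translation of drop and domain, every non-axisymmetric mode
of a concentric state has a real, negative growth rate.}

The restriction to $m\geq1$ cannot be removed on the infinite plane. Using
the profile $Y_1$ as an axisymmetric perturbation, we get
\begin{equation}
J_0[Y_1]=-\int_0^\infty\frac{b\sin^2\psi+\chi\cos^2\psi}{r}\,\mathrm{d}s<0\,.
\end{equation}
The resulting changes of $V$ and $N$ can be compensated at arbitrarily small
cost by spreading them over the distant film. This is the ripening
instability which a clean drop has as well. It changes the size of drop and
domain but leaves them concentric.

The sign of $M$ is essential for the result. Equation~\eqref{e.squares} was
derived without assumptions on the shape of $\Pi$. Its first two squares
vanish for $\beta=q/r$ and $w=r\beta'\tan\psi$, because
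$(q/r)'=-M\cos\psi/r^3$. This sliding mode is regular at the apex and decays
exponentially, so that no boundary terms arise and
\begin{equation}
J_1=\int_0^\infty\frac{\chi qM}{r^2}\,\mathrm{d}s\,. \label{e.slide}
\end{equation}
If gravity is included in $\Pi$ and makes $\Pi_h$ positive near the apex,
$M$ is negative there. A concentric state whose wall lies in this region, in
the sense that the integral \eqref{e.slide} is negative, is unstable against
sliding.

\section{Binding energy and closed systems}
The strength of the binding can be estimated by a comparison at fixed $V$
and $N$. Take an axisymmetric drop covered with density $\Gamma_\infty$ and,
infinitely far away on the flat film, a domain with radial profile
$\hat\Gamma(\rho)$. We transfer the domain to the drop by assigning the
density $\hat\Gamma(\rho)$ to the circle that encloses the surface area
$\pi\rho^2$. This circle has a radius $r<\rho$. Since
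$r\,\mathrm{d}s=\rho\,\mathrm{d}\rho$, the density gradient is multiplied by
$r/\rho$, while $V$, $N$ and all other terms of $\mathcal{F}$ are unchanged.
The free energy falls by exactly
\begin{equation}
\Delta\mathcal{F}=\pi\kappa\int_0^\infty\hat\Gamma_\rho^2\,
\frac{\rho^2-r^2}{\rho}\,\mathrm{d}\rho>0\,,
\end{equation}
and subsequent relaxation can only lower it further. For a thin wall of
radius $R$ and line tension $\tau=\kappa\int\hat\Gamma_\rho^2\,\mathrm{d}\rho$,
and a shallow cap of base radius $r_\mathrm{d}$, this becomes
\begin{equation}
\Delta\mathcal{F}\approx\frac{\pi\tau\theta^2}{4}\,
\frac{\min\{R,r_\mathrm{d}\}^4}{R\,r_\mathrm{d}^2}\,.
\end{equation}
Within this estimate, a given domain is bound most strongly by a drop of its
own size.

In a closed system the conservation laws oppose ripening. We treat this case
in the macroscopic description, where wall and contact line are sharp and
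the precursor film and both phases are incompressible:
\begin{equation}
\mathcal{F}=\sigma_\mathrm{c}X+SA_\mathrm{w}+\tau\ell\,,\qquad
N=(\Gamma_\mathrm{i}-\Gamma_\mathrm{o})A_\mathrm{d}+\Gamma_\mathrm{o}X\,.
\end{equation}
Both quantities are counted relative to the flat film covered by the outer
phase. Here $\sigma_\mathrm{c}>S$ is the tension at coexistence,
$\Gamma_\mathrm{i}$ and $\Gamma_\mathrm{o}$ are the inner and outer
densities, and $X$ is the excess of the surface area over its projection.
The wetted area is $A_\mathrm{w}$, and the domains have total area
$A_\mathrm{d}$ and perimeter $\ell$. No symmetry is assumed.

Let $\pi R_0^2=N/(\Gamma_\mathrm{i}-\Gamma_\mathrm{o})$ and
$\nu=\Gamma_\mathrm{i}/(\Gamma_\mathrm{i}-\Gamma_\mathrm{o})$, and let $R_0$
be large at fixed $V$. A fixed drop inside a circular domain has
$\mathcal{F}=O(R_0)$, so we need only consider states with
$X,A_\mathrm{w}=O(R_0)$. Their domains project onto an area of at least
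$\pi R^2:=A_\mathrm{d}-X=\pi R_0^2-\nu X$, where $R=R_0+O(1)$. The planar
isoperimetric inequality gives
\begin{equation}
\mathcal{F}\geq\sigma_\mathrm{c}X+SA_\mathrm{w}+2\pi\tau R(X)\,,
\end{equation}
with equality exactly for a circular domain outside of which the film is
flat. The right-hand side increases with $X$ at the rate
$\sigma_\mathrm{i}=\sigma_\mathrm{c}-\nu\tau/R>S$. At given $V$ and
$A_\mathrm{w}$, the excess area is smallest for a spherical cap, and such a
cap fits into the domain because $A_\mathrm{w}=O(R_0)$. Hence \emph{the
absolute minimum is a single spherical cap inside a single circular domain}.
In this limit the position of the cap within the domain is not fixed.

Varying $A_\mathrm{w}$, with
$\mathrm{d}X=-(1-\cos\theta)\,\mathrm{d}A_\mathrm{w}$, we obtain the contact
angle and from it the Laplace pressure of the cap,
\begin{equation}
\sigma_\mathrm{i}(1-\cos\theta)=S\,,\qquad
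P^3=\frac{8\pi S^2(3\sigma_\mathrm{i}-S)}{3V}\,.
\end{equation}
Outside the domain the tension is larger by $\tau/R$. A drop of equal volume
placed there has a higher pressure and loses liquid to the covered one. This
gives a quantitative form to the sustaining effect described in
ref.~\cite{KGF}, and shows that an enclosed LE domain has the same effect.

\section{Conclusion and outlook}
We have analysed drops that carry a surfactant domain, using the
thermodynamically consistent form of the model of ref.~\cite{KGF}.
Concentric states exist under the explicit condition \eqref{e.cond}. The
identity \eqref{e.squares} shows that they resist every non-axisymmetric
deformation, although both the surface and the wall are free to move. The
binding is due to line tension on a doubly curved surface. It disappears in
one dimension and does not distinguish between the phases, so that LE
domains in an LC monolayer should be found on drops as well.

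Our stability result is linear, and it does not exclude off-centre states of
lower free energy. Stability against axisymmetric perturbations in a closed
system has been shown only for large domains in the macroscopic description,
and remains open for diffuse walls. It would also be of interest to include
dipolar interactions, bending rigidity and substrate-mediated condensation
\cite{KGFC}. The last of these adds source terms to eq.~\eqref{e.rigid} and
may compete with the binding found here.

\end{document}
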